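# A SHORT PROOF OF THE INVARIANCE PRINCIPLE FOR THE RANDOM CONDUCTANCE MODEL WITH UNBOUNDED CONDUCTANCES

Claude

*Autonomous unpublished manuscript*

Barlow and Deuschel proved a quenched invariance principle for the random walk among i.i.d. conductances $\mu_e\in[1,\infty)$, with no moment assumption. We give a short proof of their theorem, in which a maximum principle takes the place of all heat kernel estimates.

## 1. Introduction

Fix $d\ge2$, and let $E_d$ be the set of nearest neighbour bonds of $\mathbb Z^d$. An environment is a point $\omega=(\mu_e)$ of $\Omega=[1,\infty)^{E_d}$, sampled from a law $\mathbb P$. Put $\mu_{xy}=\mu_{\{x,y\}}$ if $x\sim y$ and $\mu_{xy}=0$ otherwise, and let $\mu_x=\sum_y\mu_{xy}$. The *variable speed random walk* (VSRW) is the Markov chain $X$ with generator

$$\mathcal Lf(x)=\sum_y\mu_{xy}(f(y)-f(x)).$$

The *constant speed random walk* (CSRW) is the chain $Y$ with generator $\mu_x^{-1}\mathcal L$. We write $P^x_\omega$ for the law of either walk started at $x$, and set

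$$X^{(\varepsilon)}_t=\varepsilon X_{t/\varepsilon^2},\qquad Y^{(\varepsilon)}_t=\varepsilon Y_{t/\varepsilon^2}.$$

Convergence of processes is in the Skorokhod topology.

The averaged invariance principle for $\mathbb E\mu_e<\infty$ goes back to [11]. For i.i.d. conductances, the quenched principle was proved in [22] in the uniformly elliptic case, in [7, 20, 22] on percolation clusters, and in [9, 19] for conductances in $[0,1]$. Our subject is the next case to be settled, Theorem 1.1 of Barlow and Deuschel [5].

**THEOREM 1.1.** *Let $d\ge2$, and let the $\mu_e$ be i.i.d. with values in $[1,\infty)$. There is a constant $\sigma_V>0$ such that, for $\mathbb P$-a.e. $\omega$, the following hold under $P^0_\omega$ as $\varepsilon\to0$.*

(a) *$X^{(\varepsilon)}$ converges in law to Brownian motion with covariance matrix $\sigma_V^2I$.*

(b) *$Y^{(\varepsilon)}$ converges in law to Brownian motion with covariance matrix $\sigma_C^2I$, where $\sigma_C^2=\sigma_V^2/(2d\,\mathbb E\mu_e)$ if $\mathbb E\mu_e<\infty$, and $\sigma_C^2=0$ otherwise.*

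The proof in [5] rests on Gaussian upper and lower bounds for the heat kernel. These require first passage percolation estimates, long-range bounds of Davies, Nash's entropy method and a weighted Poincaré inequality. The corrector is then built for the walk observed at integer times, which has unbounded jumps, and is controlled by a theorem from [9]. The extension to general i.i.d. conductances in [2] also goes through heat kernel bounds. Proofs without such bounds are given in [3, 6], by Moser iteration, and for $d=2$ in [8]. All three need at least $\mathbb E\mu_e<\infty$, so they do not give Theorem 1.1. See [1] for a survey.

As usual [17], the task is to find a harmonic function $\Phi(x)=x+o(|x|)$ whose increments are stationary and have finite mean energy. When $\mathbb E\mu_e=\infty$ there are two obstacles. The function $x\mapsto x$, which one would project to obtain $\Phi$, has infinite mean energy. So do the cutoff functions which one would use to estimate $\Phi(x)-x$.

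One device removes both obstacles. The sites with $\mu_x$ large form small clusters, and we let $\Psi(x)$ be the centre of mass of the cluster of $x$. Then $\Psi(x)$ is close to $x$, and $\Psi$ is constant across each bond of high conductance. We project $\Psi$ instead of $x$, and we localize with a function of $\Psi$ instead of a function of $x$. The walk itself is never modified. The only substantial estimate is a maximum principle, Proposition 2.2, which says that a harmonic function lying above a barrier on a small set cannot lie far above it.

Several ingredients come from earlier work.

- Test fields adapted to clusters are familiar in the homogenization of stiff inclusions [12, 14, 16].
- The projection follows [20], and the use of the Poincaré inequality to get sublinearity on average is as in [3, 20].
- Controlling the corrector by an elliptic estimate is the strategy of [3, 13]. For elliptic regularity under much weaker conditions on the coefficients, in the continuum, see [4].
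- Proposition 2.2 is a lattice form of Stampacchia's maximum principle [23], proved with De Giorgi's level sets.
- The last step of Theorem 2.3, which plays a comparison of two scales against polynomial growth, is from the proof of Theorem 2.4 of Biskup and Prescott [9].

What is added here is the combination, and in particular the barrier (2.5). We use none of the results of these papers. Beyond basic facts about Markov chains, we quote only the pointwise ergodic theorems, the usual criterion for ergodicity of a Markov process, and the martingale functional central limit theorem. The heat kernel and Green's function estimates of [5] are separate results, which we neither use nor reprove.

Section 2 is deterministic. Section 3 constructs $\Psi$ and $\Phi$, and Section 4 completes the proof of Theorem 1.1. Section 5, which is not needed for that proof, applies the same argument to dependent environments.

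## 2. Harmonic functions in a fixed environment

In this section $\omega\in\Omega$ is fixed. We write $|x|$ for the Euclidean norm, $|A|$ for the cardinality of a set $A$, and $\partial A$ for the set of sites outside $A$ with a neighbour in $A$. Let $B_n=[-n,n]^d\cap\mathbb Z^d$. For a real or vector valued function $f$ on $\mathbb Z^d$, set

$$\Gamma f(x)=\sum_y\mu_{xy}|f(y)-f(x)|^2,\qquad V_n(f)=\min_a\sum_{x\in B_n}|f(x)-a|^2 .$$

The minimum is attained when $a$ is the average of $f$ over $B_n$. For real $f$ and $g$, with $f$ finitely supported, set

$$\mathcal E(g,f)=\sum_{\{x,y\}\in E_d}\mu_{xy}(g(y)-g(x))(f(y)-f(x))=-\sum_xf(x)\mathcal Lg(x).$$

Since $\mu_e\ge1$, two classical inequalities for $\mathbb Z^d$ are available. We recall their proofs; the second uses the Fourier argument in [21].

**LEMMA 2.1.** (a) *For $n\ge1$, $\;V_n(f)\le3dn^2\sum_{B_n}\Gamma f$.*

(b) *If $f$ is real and vanishes outside a finite nonempty set $S$, then $\sum f^2\le|S|^{2/d}\mathcal E(f,f)$.*

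PROOF. (a) We have $V_n(f)=(2|B_n|)^{-1}\sum_{x,y\in B_n}|f(x)-f(y)|^2$. Join $x$ to $y$ by changing the coordinates in order. Each path has at most $2dn$ bonds, and each bond lies on at most $(2n+1)^{d+1}$ paths. Now apply the Cauchy–Schwarz inequality along each path.

(b) Assume $\sum f^2=1$, and let $\hat f(\theta)=\sum_xf(x)e^{2\pi i\theta\cdot x}$ for $\theta\in[-\frac12,\frac12]^d$. Then $\int|\hat f|^2=1$ and $|\hat f|^2\le|S|$. So, with $r=(2|S|)^{-1/d}$, at least half of the integral comes from outside $[-\frac r2,\frac r2]^d$. There $\sum_j4\sin^2(\pi\theta_j)\ge4r^2$. Hence

$$\mathcal E(f,f)\ge\int\sum_j4\sin^2(\pi\theta_j)\,|\hat f(\theta)|^2\,d\theta\ge2r^2\ge|S|^{-2/d}.\qquad\square$$

**PROPOSITION 2.2.** *Let $A\subset\mathbb Z^d$ be finite, and let $u,g:\mathbb Z^d\to\mathbb R$. Suppose that $\mathcal Lu=0$ on $A$ and $u\le g$ on $\partial A$. Then*

$$u-g\le2^{d+1}\Big(|A|\sum_A(\Gamma g)^d\Big)^{1/(2d)}\qquad\text{on }A.$$

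PROOF. Put $w=u-g$, $H=\max_Aw$ and $N=(\sum_A(\Gamma g)^d)^{1/d}$. We may assume that $A$ is nonempty and $H>0$. For $0<h\le H$ let

$$A_h=\{x\in A:w(x)>H-h\},\qquad f=(w-H+h)_+1_A .$$

Since $w\le0$ on $\partial A$, we have $f=(w-H+h)_+$ on all of $A\cup\partial A$. Therefore every bond $\{x,y\}$ satisfies

$$(f(y)-f(x))^2\le(f(y)-f(x))(w(y)-w(x)).$$

Also $\mathcal E(u,f)=0$, and only bonds with an endpoint in $A_h$ contribute to $\mathcal E(g,f)$. Thus

$$\mathcal E(f,f)\le\mathcal E(w,f)=-\mathcal E(g,f)\le\mathcal E(f,f)^{1/2}\Big(\sum_{A_h}\Gamma g\Big)^{1/2}.$$

By Hölder's inequality, $\mathcal E(f,f)\le N|A_h|^{1-1/d}$. Now $f$ vanishes outside $A_h$ and exceeds $h/2$ on $A_{h/2}$, so Lemma 2.1(b) gives

$$(h/2)^2|A_{h/2}|\le N|A_h|^{1+1/d}.\tag{2.1}$$

Let $m=\inf_{0<h\le H}h^{-2d}|A_h|$. As each $A_h$ is nonempty, $H^{-2d}\le m\le H^{-2d}|A|$. The left side of (2.1) is at least $m(h/2)^{2d+2}$, so

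$$m\le4^{d+1}N\big(h^{-2d}|A_h|\big)^{1+1/d}.$$

Taking the infimum over $h$ and dividing by $m$, we obtain

$$1\le4^{d+1}Nm^{1/d}\le4^{d+1}N|A|^{1/d}H^{-2}.\qquad\square$$

The next result turns sublinearity on average into sublinearity everywhere.

**THEOREM 2.3.** *Let $\Psi,\Phi:\mathbb Z^d\to\mathbb R^d$. Suppose that, as $n\to\infty$,*

$$\max_{x\in B_n}|\Psi(x)-x|=o(n),\qquad\sum_{B_n}(\Gamma\Psi)^d=O(n^d),\tag{2.2}$$

*and that*

$$\mathcal L\Phi=0,\qquad V_n(\Phi-\Psi)=o(n^{d+2}).\tag{2.3}$$

*Then $\max_{x\in B_n}|\Phi(x)-x|=o(n)$.*

PROOF. Fix a unit vector $v$, and put

$$u=v\cdot\Phi,\qquad f=v\cdot(\Phi-\Psi),\qquad D_n=\max_{B_n}f-\min_{B_n}f .$$

It is enough to show that $D_n=o(n)$. Since $d\ge2$, (2.3) gives the crude bound

$$D_n\le2V_n(f)^{1/2}=o(n^d).\tag{2.4}$$

Fix $0<\delta\le4^{-d-1}$, and take $n$ so large that $|\Psi(x)-x|\le n$ on $B_{4n}$. Let $a$ be the average of $f$ over $B_{4n}$. Define

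$$g=v\cdot\Psi+a+\delta n+D_{4n}\Big(\frac{|\Psi|_\infty}n-2\Big)_+,\qquad A=\{x\in B_{4n}:u(x)>g(x)\}.\tag{2.5}$$

The barrier $g$ has three properties.

(i) If $|x|_\infty=4n$, then $|\Psi(x)|_\infty\ge3n$, so $u(x)-g(x)\le f(x)-a-D_{4n}\le0$. Hence $A\subset B_{4n-1}$, and so $u\le g$ on $\partial A$.

(ii) On $A$ we have $f-a>\delta n$. Hence $|A|\le(\delta n)^{-2}V_{4n}(f)=o(n^d)$.

(iii) $g$ is a function of $\Psi$ with Lipschitz constant at most $1+D_{4n}/n$. Hence $\Gamma g\le(1+D_{4n}/n)^2\,\Gamma\Psi$.

By (i), (iii) and Proposition 2.2,

$$u-g\le2^{d+1}\Big(1+\frac{D_{4n}}n\Big)\Big(|A|\sum_{B_{4n}}(\Gamma\Psi)^d\Big)^{1/(2d)}$$

on $A$, and therefore on $B_{4n}$. By (ii) and (2.2) the last factor is $o(n)$. So for all large $n$ we have $u-g\le\delta(n+D_{4n})$ on $B_{4n}$.

On $B_n$ we have $|\Psi|_\infty\le2n$, so the last term of $g$ vanishes. Thus

$$\max_{B_n}f-a\le2\delta n+\delta D_{4n}.$$

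Replacing $v$ by $-v$ gives the same bound for $a-\min_{B_n}f$. Adding the two, we find $n_0$ such that

$$D_n\le4\delta n+2\delta D_{4n},\qquad n\ge n_0 .$$

Applying this $k$ times yields

$$D_n\le4\delta n\sum_{i=0}^{k-1}(8\delta)^i+(2\delta)^kD_{4^kn}.$$

Since $2\delta\le4^{-d}$, the last term tends to $0$ as $k\to\infty$, by (2.4). Since $8\delta\le\frac12$, it follows that $D_n\le8\delta n$ for $n\ge n_0$. As $\delta$ can be arbitrarily small, $D_n=o(n)$. $\square$

## 3. Harmonic coordinates for the random conductance model

Define the shifts $T_x$ on $\Omega$ by $\mu_{yz}(T_x\omega)=\mu_{x+y,x+z}(\omega)$. If $\mathbb P$ is stationary and ergodic, the spatial ergodic theorem ([18], Chapter 6) states that for $F\in L^1(\mathbb P)$,

$$|B_n|^{-1}\sum_{x\in B_n}F(T_x\omega)\to\mathbb EF,\qquad\mathbb P\text{-a.s.}\tag{3.1}$$

We isolate the properties of $\mathbb P$ that the proof uses.

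**ASSUMPTION 3.1.** (1) $\mathbb P$ is stationary and ergodic under the shifts.

(2) There is a measurable $\xi:\Omega\to\mathbb R^d$ such that $\Psi(\omega,x)=x+\xi(T_x\omega)$ satisfies

$$\max_{x\in B_n}|\Psi(x)-x|=o(n)\quad\mathbb P\text{-a.s.},\qquad\mathbb E\big[(\Gamma\Psi(0))^d\big]<\infty .$$

Independence enters only in the following lemma.

**LEMMA 3.2.** *If the $\mu_e$ are i.i.d., then Assumption 3.1 holds.*

PROOF. Part (1) holds for every i.i.d. field. For (2), choose $K$ so that $p=\mathbb P(\mu_0>K)\le1/(8d^2)$, and call a site $x$ *heavy* if $\mu_x>K$. If $x$ is heavy, let $\mathcal C(x)$ be its connected component in the set of heavy sites. Otherwise let $\mathcal C(x)=\{x\}$.

If $\mathcal C(0)\not\subset B_{2k}$, there is a self-avoiding path $0=x_0,x_1,\dots,x_{2k}$ of heavy sites. For a given path, no two of $x_2,x_4,\dots,x_{2k}$ are adjacent, so these sites are heavy independently. Hence

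$$\mathbb P(\mathcal C(0)\not\subset B_{2k})\le(2d)^{2k}p^k\le2^{-k}.$$

So a.s. all the sets $\mathcal C(x)$ are finite, and the centre of mass $\xi$ of $\mathcal C(0)$ has an exponential tail. By the Borel–Cantelli lemma, a.s. $|\xi(T_x\omega)|\le|x|^{1/2}$ for all but finitely many $x$. This gives the first condition in (2).

The point $\Psi(x)$ is the centre of mass of $\mathcal C(x)$. If $\mu_{0y}>K$, then $0$ and $y$ are adjacent heavy sites, so $\Psi(y)=\Psi(0)$. Therefore

$$\Gamma\Psi(0)\le K\sum_{y\sim0}\big(1+|\xi|+|\xi\circ T_y|\big)^2,$$

and the right side has moments of all orders. $\square$

A *cocycle* is a measurable map $G:\Omega\times\mathbb Z^d\to\mathbb R^d$ such that, a.s.,

$$G(\omega,x+y)=G(\omega,x)+G(T_x\omega,y)\qquad\text{for all }x,y.$$

We often omit $\omega$. A cocycle satisfies $G(0)=0$, and

$$\Gamma G(\omega,x)=\Gamma G(T_x\omega,0),\qquad\mathcal LG(\omega,x)=\mathcal LG(T_x\omega,0).\tag{3.2}$$

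Let $\mathcal H$ be the space of cocycles, modulo null sets, with

$$\|G\|^2=\mathbb E\,\Gamma G(0)=\mathbb E\sum_y\mu_{0y}|G(y)|^2<\infty .$$

Summing along a path and using $\mu_e\ge1$ gives $\|G(\cdot,x)\|_{L^2(\mathbb P)}\le|x|_1\|G\|$. So a Cauchy sequence in $\mathcal H$ converges in $L^2(\mathbb P)$ at each $x$. The limit is a cocycle, and by Fatou's lemma the convergence holds in $\mathcal H$. Thus $\mathcal H$ is a Hilbert space.

**THEOREM 3.3.** *Under Assumption 3.1 there exists $\Phi\in\mathcal H$ such that, $\mathbb P$-a.s.,*

$$\mathcal L\Phi=0\qquad\text{and}\qquad\Phi(x)=x+o(|x|)\quad\text{as }|x|\to\infty.\tag{3.3}$$

PROOF. Let $\mathcal D$ be the space of measurable $F:\Omega\to\mathbb R^d$ with $\mathbb E[\mu_0|F|^2]<\infty$, and note that $\mathcal D\subset L^2(\mathbb P)$. For $F\in\mathcal D$ define the cocycle $\nabla F(\omega,x)=F(T_x\omega)-F(\omega)$. By stationarity,

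$$\mathbb E\big[\mu_{0y}|F\circ T_y|^2\big]=\mathbb E\big[\mu_{0,-y}|F|^2\big],$$

so $\nabla F\in\mathcal H$. If $G\in\mathcal H$, then $G(T_{-y}\omega,y)=-G(\omega,-y)$, and so

$$\mathbb E\big[\mu_{0y}\,G(y)\cdot(F\circ T_y)\big]=-\mathbb E\big[\mu_{0,-y}\,G(-y)\cdot F\big].$$

Both integrals converge absolutely, by the Cauchy–Schwarz inequality. It follows that

$$\langle G,\nabla F\rangle=-2\,\mathbb E\big[F\cdot\mathcal LG(0)\big].\tag{3.4}$$

By Assumption 3.1(2), $\Psi-\Psi(0)$ belongs to $\mathcal H$. Write

$$\Psi-\Psi(0)=\Phi+\chi,$$

where $\chi$ lies in the closure of $\nabla\mathcal D$ and $\Phi$ is orthogonal to $\nabla\mathcal D$. We check the hypotheses of Theorem 2.3. Condition (2.2) follows from Assumption 3.1, (3.1) and (3.2).

To see that $\Phi$ is harmonic, take $F=\mu_0^{-1}\mathcal L\Phi(0)$. The Cauchy–Schwarz inequality gives $\mu_0|F|^2\le\Gamma\Phi(0)$, so $F\in\mathcal D$. Then (3.4) with $G=\Phi$ gives $\mathbb E[\mu_0|F|^2]=0$. By (3.2), a.s. $\mathcal L\Phi=0$ on $\mathbb Z^d$.

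Finally, let $F\in\mathcal D$ be arbitrary and put $R=\chi-\nabla F$. Since $V_n$ ignores additive constants, Lemma 2.1(a) gives

$$V_n(\Phi-\Psi)=V_n(\chi)\le2\sum_{x\in B_n}|F(T_x\omega)|^2+6dn^2\sum_{x\in B_n}\Gamma R(x).$$

By (3.1) and (3.2), a.s.

$$\limsup_{n\to\infty}n^{-d-2}V_n(\Phi-\Psi)\le6d\,2^d\,\|\chi-\nabla F\|^2 .$$

Applying this to a sequence $F_k$ with $\nabla F_k\to\chi$ completes the proof of (2.3). Theorem 2.3 now gives (3.3). $\square$

## 4. Invariance principle

In this section Assumption 3.1 is in force, and $\Phi$ is given by Theorem 3.3. What remains is the standard martingale argument, except that we must first rule out explosion. Set

$$M_t=\Phi(\omega,X_t),\qquad Z_t=T_{X_t}\omega,$$

and let $\mathbb P^*$ be the joint law $\mathbb P(d\omega)P^0_\omega$.

**LEMMA 4.1.** (a) *For $\mathbb P$-a.e. $\omega$, under $P^0_\omega$ the VSRW does not explode and $M$ is a square integrable martingale.*

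(b) *If $F:\Omega\to\mathbb R$ is integrable or nonnegative, then*

$$\frac1t\int_0^tF(Z_s)\,ds\to\mathbb EF,\qquad\mathbb P^*\text{-a.s.}$$

PROOF. Let $\tau_n$ be the exit time from $B_n$, so that $\zeta=\lim\tau_n$ is the lifetime of $X$. For $t>0$ the kernel $q^\omega_t(x,y)=P^x_\omega(X_t=y,\,t<\zeta)$ is strictly positive. It is also symmetric, since it is the limit of the kernels of the walk killed at $\tau_n$, which are exponentials of symmetric matrices. Put $Q_tF(\omega)=\sum_xq^\omega_t(0,x)F(T_x\omega)$. For $F\ge0$, stationarity and symmetry give

$$\mathbb E\,Q_tF=\mathbb E\Big[F\sum_xq^\omega_t(-x,0)\Big]=\mathbb E\big[F\,P^0_\omega(t<\zeta)\big]\le\mathbb EF.\tag{4.1}$$

(a) Let $\gamma=\Gamma\Phi(0)$. Since $\mathcal L\Phi=0$, the process $M_{t\wedge\tau_n}$ is a bounded martingale, and $\mathcal L|\Phi|^2=\Gamma\Phi$. By Dynkin's formula and (3.2),

$$E^0_\omega|M_{t\wedge\tau_n}|^2=E^0_\omega\int_0^{t\wedge\tau_n}\gamma(Z_s)\,ds\le\int_0^tQ_s\gamma(\omega)\,ds.\tag{4.2}$$

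By (4.1) the right side has mean at most $t\|\Phi\|^2$, so a.s. it is finite for all $t$. The left side is at least $P^0_\omega(\tau_n\le t)\inf_{x\notin B_n}|\Phi(x)|^2$, and the infimum tends to infinity by (3.3). Hence $P^0_\omega(\zeta\le t)=0$. The $L^2$ bound (4.2) then allows us to let $n\to\infty$ in the martingale property.

(b) By (a), equality holds in (4.1). So under $\mathbb P^*$, $Z$ is a stationary Markov process with semigroup $(Q_t)$. Such a process is ergodic if every measurable set $E$ with $Q_t1_E=1_E$ a.s. for each $t$ has probability $0$ or $1$ ([10], Theorem 3.2.4). For such a set, positivity of $q_1^\omega$ gives $1_E\circ T_x=1_E$ a.s. for every $x$, so $\mathbb P(E)\in\{0,1\}$. Birkhoff's theorem now proves (b) for integrable $F$, and truncation extends it to $F\ge0$. $\square$

We use the martingale functional central limit theorem in the following form ([15], Theorem VIII.3.22). Let $M^{(\varepsilon)}$ be square integrable $\mathbb R^d$-valued martingales started at $0$, and let $\Sigma$ be a deterministic matrix. Suppose that for all $t,r>0$, in probability as $\varepsilon\to0$:

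(M1) the predictable covariation matrix $\langle M^{(\varepsilon)}\rangle_t$ tends to $t\Sigma$;

(M2) the compensator of $\sum_{s\le t}|\Delta M^{(\varepsilon)}_s|^21_{\{|\Delta M_s^{(\varepsilon)}|>r\}}$ tends to $0$.

Then $M^{(\varepsilon)}$ converges in law to Brownian motion with covariance matrix $\Sigma$.

**THEOREM 4.2.** *Under Assumption 3.1 there is a deterministic positive definite matrix $\Sigma$ with the following property. For $\mathbb P$-a.e. $\omega$, under $P^0_\omega$, the processes $X^{(\varepsilon)}$ and $Y^{(\varepsilon)}$ converge in law to Brownian motions with covariance matrices $\Sigma$ and $\Sigma/\mathbb E\mu_0$ respectively, where $1/\infty=0$.*

PROOF. Define the integrable functions

$$S=\sum_y\mu_{0y}\Phi(y)\Phi(y)^{\mathsf T},\qquad\gamma_N=\sum_y\mu_{0y}|\Phi(y)|^21_{\{|\Phi(y)|>N\}},$$

and let $\Sigma=\mathbb ES$. If $v^{\mathsf T}\Sigma v=0$, then a.s. $v\cdot\Phi(y)=0$ for $y\sim0$, and hence for all $y$ by the cocycle property. By (3.3) this forces $v=0$. So $\Sigma$ is positive definite.

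Let $M^{(\varepsilon)}_t=\varepsilon M_{t/\varepsilon^2}$. When $X$ is at $x$, the martingale $M$ jumps by $\Phi(T_x\omega,y)$ at rate $\mu_{0y}(T_x\omega)$. The quantities in (M1) and (M2) are therefore

$$\varepsilon^2\int_0^{t/\varepsilon^2}S(Z_s)\,ds\qquad\text{and}\qquad\varepsilon^2\int_0^{t/\varepsilon^2}\gamma_{r/\varepsilon}(Z_s)\,ds .$$

Fix $\omega$ in the set of full measure on which (3.3) and Lemma 4.1(a) hold, and on which the limit in Lemma 4.1(b) holds $P^0_\omega$-a.s. for $\mu_0$, for the entries of $S$, and for $\gamma_N$, $N\in\mathbb N$. The first quantity then tends to $t\Sigma$. The upper limit of the second is at most $t\,\mathbb E\gamma_N$ for every $N$, and so is $0$. Thus $M^{(\varepsilon)}$ converges to Brownian motion with covariance matrix $\Sigma$.

By (3.3), for each $\delta>0$ there is $C=C(\delta,\omega)<\infty$ such that $|x-\Phi(x)|\le\delta|\Phi(x)|+C$ for all $x$. Hence, for $T>0$,

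$$\sup_{t\le T}|X^{(\varepsilon)}_t-M^{(\varepsilon)}_t|\le\delta\sup_{t\le T}|M^{(\varepsilon)}_t|+\varepsilon C .$$

The supremum on the right converges in law, and $\delta$ is arbitrary. So the left side tends to $0$ in probability, and $X^{(\varepsilon)}$ has the same limit as $M^{(\varepsilon)}$.

For the CSRW, let $\rho$ be the inverse of the function

$$t\mapsto\int_0^t\mu_{X_s}\,ds=\int_0^t\mu_0(Z_s)\,ds .$$

The process $X_{\rho(t)}$ has the same jump chain as $X$ and exponential holding times of mean $1$, so we may take $Y_t=X_{\rho(t)}$. Then

$$Y^{(\varepsilon)}_t=X^{(\varepsilon)}_{\rho_\varepsilon(t)},\qquad\text{where }\rho_\varepsilon(t)=\varepsilon^2\rho(t/\varepsilon^2)\le t .$$

By Lemma 4.1(b), a.s. $\rho(t)/t\to a=1/\mathbb E\mu_0\in[0,1]$. Hence $\rho_\varepsilon(t)\to at$ uniformly on $[0,T]$. Since the limit of $X^{(\varepsilon)}$ is continuous, for every $r>0$,

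$$\lim_{\eta\to0}\limsup_{\varepsilon\to0}P^0_\omega\Big(\sup_{s,t\le T,\ |s-t|\le\eta}|X^{(\varepsilon)}_s-X^{(\varepsilon)}_t|>r\Big)=0 .$$

It follows that $\sup_{t\le T}|Y^{(\varepsilon)}_t-X^{(\varepsilon)}_{at}|\to0$ in probability. So $Y^{(\varepsilon)}$ converges to Brownian motion with covariance matrix $a\Sigma$, including when $a=0$. $\square$

PROOF OF THEOREM 1.1. By Lemma 3.2, Theorem 4.2 applies, and $\mathbb E\mu_0=2d\,\mathbb E\mu_e$. It remains to identify the form of $\Sigma$. By dominated convergence, under $\mathbb P^*$ the vector $X^{(\varepsilon)}_1$ converges in law to a centred Gaussian with covariance $\Sigma$. Its law under $\mathbb P^*$ is invariant under permutations and sign changes of the coordinates, so the same is true of the limit. Hence $\Sigma=\sigma_V^2I$, and $\sigma_V>0$ because $\Sigma$ is positive definite. $\square$

## 5. General ergodic environments

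Other choices of $\Psi$ are possible, and one of them gives the invariance principle for the dependent environments in Section 6 of [5]. As in that paper, let $\widetilde d(x,y)$ be the infimum of $\sum_e\mu_e^{-1/2}$ over the paths from $x$ to $y$.

**THEOREM 5.1.** *Let $\mathbb P$ be a stationary ergodic law on $\Omega$. Suppose there is a constant $\lambda<\infty$ such that, $\mathbb P$-a.s.,*

$$|y|\le\lambda\,\widetilde d(0,y)\qquad\text{for all but finitely many }y.\tag{5.1}$$

*Then Assumption 3.1 holds, and hence so do the conclusions of Theorem 4.2.*

PROOF. We use McShane's formula for Lipschitz extensions. For $1\le j\le d$ put

$$\Psi_j(x)=\inf_{y\in\mathbb Z^d}\big(y_j+\lambda\,\widetilde d(x,y)\big).$$

By (5.1), $\xi=\Psi(0)$ is a.s. finite, and translating $y$ shows that $\Psi(x)=x+\xi(T_x\omega)$. For $x\sim y$ the triangle inequality gives $|\Psi_j(x)-\Psi_j(y)|\le\lambda\mu_{xy}^{-1/2}$. So $\Gamma\Psi\le2d^2\lambda^2$. Moreover, for a constant $L=L(d,\lambda)$,

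$$|\xi(T_x\omega)-\xi(T_y\omega)|\le L|x-y|_\infty\qquad\text{for all }x,y.$$

Let $0<\delta<1$, and choose $N$ with $3^d\,\mathbb P(|\xi|>N)<\delta^d$. By (3.1), a.s. for all large $n$, fewer than $(\delta n)^d$ sites $y\in B_n$ have $|\xi(T_y\omega)|>N$. For each $x\in B_n$, at least $(\delta n)^d$ sites $y\in B_n$ satisfy $|x-y|_\infty\le\delta n$, so one of them has $|\xi(T_y\omega)|\le N$. Therefore

$$\max_{x\in B_n}|\xi(T_x\omega)|\le N+L\delta n .$$

Letting $\delta\to0$ along a sequence completes the proof. $\square$

**REMARK 5.2.** Theorem 6.1 of [5] assumes a stretched exponential tail for a random radius beyond which a comparison of the type (5.1) holds, and it also yields heat kernel bounds. Theorem 5.1 shows that, for the invariance principle alone, it is enough that this radius be finite. Some hypothesis beyond ergodicity is needed, since the VSRW explodes in the example of [5], Remark 6.6.
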